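\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\title[The range of the Woo--Yong conjecture]{The range of the Woo--Yong conjecture, and divisor detection in types B and C}
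\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Dou proved that the local divisor classes of a type~A Schubert variety are detected at the generic points of its singular locus, and deduced the Woo--Yong conjecture on the non-Gorenstein locus. We find all finite root systems for which these statements hold. Divisor detection holds exactly in types $A_n$, $B_2$, $G_2$ and $D_4$. The Woo--Yong statement holds exactly in these types and in $B_3$ and $C_3$. We then prove the statement that replaces them in types B and C of every rank. The components of non-Cartier loci are precisely the Schubert subvarieties whose transverse slice is a Veronese cone, a weighted Segre cone, or a toric cone attached to partially symmetric matrices. This determines the non-Gorenstein locus with no $\Q$-Gorenstein hypothesis. No computer calculation is used.
\end{abstract}
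\maketitle
\setcounter{section}{-1}

\section{A survey of the geometry behind the results}

This section gives the picture behind the proofs. Precise statements begin in Section~\ref{sec:intro}.

\subsection{Line bundles on a punctured slice}
Near one of its cells, a Schubert variety is the product of the cell with an affine variety $N$, which a torus contracts to a vertex. The closure of the cell is a component of the non-Cartier locus of a divisor when that divisor gives a nontrivial line bundle on the complement $N^\circ$ of the vertex. In type~A this forces $N^\circ$ to be smooth. In other types it does not, and one must find out which slices carry such a bundle.

\subsection{Two model calculations}
Let $N$ be the cone of $2\times m$ matrices of rank at most one. Recording the column space maps $N^\circ$ to $\PP^1$, and $\OO(1)$ pulls back to a bundle that does not extend over the vertex. Here $N^\circ$ is smooth.

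Now adjoin a square root of one matrix entry. The bundle survives on this double cover, but the punctured cover has a family of $A_1$ singularities. For $m\ge3$ the vertex is its only non-Gorenstein point. We shall find this cover, with $m=3$, in types $B_4$, $C_4$ and $F_4$.

\subsection{From line bundles to configurations of lines}
Along a torus-stable curve of weight $\gamma$, the weight of a generator of the bundle is defined modulo $\gamma$. It therefore gives an affine line in weight space. The bundle is torsion exactly when these lines have a common point. For $2\times2$ matrices they are the sides of a skew quadrilateral. In classical types the directions of the lines are the edges of a signed poset, which lets us classify the configurations with no common point. Each skew quadrilateral then yields a binomial equation, and these equations lead back to the structure of $N$.

\section{Introduction}\label{sec:intro}

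Let $G$ be a complex semisimple group and $X\subseteq G/P$ a Schubert variety. For a set $\mathcal S$ of subvarieties of $X$ and a scheme point $x$, localization at generic points gives a map
\begin{equation}\label{eq:rho}
\Cl(\OO_{X,x})\longrightarrow\bigoplus_{Y\in\mathcal S,\ x\in Y}\Cl(\OO_{X,\eta_Y}).
\end{equation}
Consider two assertions about $G$, each made for all $P$ and all $X$.
\begin{itemize}
\item[(DD)] If $\mathcal S$ is the set of irreducible components of the singular locus, then \eqref{eq:rho} is injective for every $x$.
\item[(WY)] The non-Gorenstein locus is the union of those components of the singular locus at whose generic points $X$ is not Gorenstein.
\end{itemize}
The first implies the second. Woo and Yong conjectured (WY) in type~A \cite{WY06}, and Perrin stated it for all types \cite[Conjecture~0.1]{Per09}. Dou proved (DD) in type~A, proved it for torsion classes in every type, and showed that (WY) fails in type $D_5$ \cite[Theorems~1.2, 1.3 and~1.5]{Dou26}.

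\subsection{The exact range}
\begin{theorem}[Range of validity]\label{thm:range}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(DD)} holds for $G$ if and only if every simple factor has type $A_n$, $B_2$, $G_2$ or $D_4$.
\item[(b)] \textup{(WY)} holds for $G$ if and only if every simple factor has type $A_n$, $B_2$, $G_2$, $D_4$, $B_3$ or $C_3$.
\end{enumerate}
\end{theorem}

\subsection{Divisor detection in types B and C}
Outside this range the set $\mathcal S$ must be changed. Three kinds of pointed affine variety occur.

A \emph{Veronese cone} is $\A^d/\{\pm1\}$ with $d\ge2$.

A \emph{weighted Segre cone} is a quotient $(\A^{k+1}\times V)/\!\!/\mathbb S$. Here $k\ge1$, $V$ is a normal affine variety of dimension at least two, and $\mathbb S$ is a one-dimensional diagonalizable group acting on both factors, linearly on the first. Its identity component contracts each factor to a point, in opposite directions. The action on the product is free outside a subset of codimension at least two.

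Let $I,J,K$ be disjoint nonempty finite sets with $|K|\ge2$. A \emph{partially symmetric cone} is the affine toric variety whose characters are the lattice points of
\begin{equation}\label{eq:ps}
\Bigl\{m\in\R_{\ge0}^{I\cup J\cup K}:\ \Bigl|\sum_Im_i-\sum_Jm_j\Bigr|\le\sum_Km_k\Bigr\}.
\end{equation}
The lattice is either the integer lattice or its sublattice of even coordinate sum. In the even case this is the variety of matrices of rank at most one with rows $I\cup K$, columns $J\cup K$, and symmetric $K\times K$ block.

\begin{theorem}[Classical divisor detection]\label{thm:main}
Let $G$ be simple of classical type. Let $\mathcal D(X)$ be the set of Schubert subvarieties along which the transverse slice of $X$ is a Veronese cone, a weighted Segre cone, or a partially symmetric cone. Then $\mathcal D(X)$ is exactly the set of irreducible components of non-Cartier loci of Weil divisors on $X$. With $\mathcal S=\mathcal D(X)$, the map \eqref{eq:rho} is injective at every scheme point, and this fails if any member is omitted.
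\end{theorem}

The proof also lists the possible extremal weights of such a slice (Theorem~\ref{thm:cones}). All three kinds occur in type~C.

\begin{corollary}[Canonical loci]\label{cor:gor}
In classical type, the non-Gorenstein locus of $X$ is the union of the Schubert subvarieties whose slice is one of the following:
\begin{enumerate}
\item a Veronese cone of odd dimension;
\item a weighted Segre cone for which the smooth locus of $\A^{k+1}\times V$ has no nowhere vanishing $\mathbb S$-invariant top form;
\item a partially symmetric cone, other than an even one with $|I|=|J|$ and $|K|=2$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:range} covers the exceptional types. We do not prove an analogue of Theorem~\ref{thm:main} for types E and~F.

\subsection{Relation to earlier work}
Perrin proved (WY) for minuscule Schubert varieties \cite{Per09}. Outside type~A, Dou's detection theorem concerns classes of finite order, so it describes the non-Gorenstein locus only within the $\Q$-Gorenstein locus. He also identified Veronese cones as the source of torsion in type~C. Proposition~\ref{prop:torsion} reproves this without his finite certificates. From \cite{Dou26} we use two results, both only for Theorem~\ref{thm:range}: (DD) in type~A, and the failure of (WY) in type $D_5$.

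Attaching weights to invariant curves is the moment graph method \cite{BM01,CK03}. Related linear conditions compute the coefficient of $q$ in Kazhdan--Lusztig polynomials \cite{Pat21,BGL26}. Our configurations are a conical form of Minkowski summands. The use of triangles to prove their rigidity goes back to Shephard \cite{She63}, and a splitting theorem for $0/1$-polytopes appears in \cite{HPS26}. Signed posets are due to Reiner \cite{Rei93}. Our examples come from sweeping slices by root subgroups, in the spirit of Brion and Polo \cite{BP99}.

Sections~\ref{sec:charts} and~\ref{sec:lines} set up the method in every type. Section~\ref{sec:cones} classifies the classical configurations. Section~\ref{sec:detect} proves Theorem~\ref{thm:main}, and Sections~\ref{sec:low} and~\ref{sec:counter} prove Theorem~\ref{thm:range}.

\section{Local divisors and Schubert slices}\label{sec:charts}

\subsection{Charts and conventions}
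Take $G$ adjoint, with maximal torus $T$, roots $\Phi$ and root subgroups $U_\alpha$. Put $C_u=BuB/B$, $C^u=B^-uB/B$ and $X_w=\overline{C_w}$. For $u\le w$, the slice $N=N_{u,w}=X_w\cap C^u$ is normal and Cohen--Macaulay of dimension $d=\ell(w)-\ell(u)$. A neighbourhood of $C_u$ in $X_w$ is isomorphic to $C_u\times N$, compatibly with the cells \cite{Bri05,KWY13}. Write $N^\circ=N\setminus\{uB\}$.

The projection $G/B\to G/P$ is locally trivial with fibre $P/B$. Every Weil class on the inverse image of a Schubert variety is a pullback plus a Cartier class. All the loci we consider therefore pull back, and it suffices to work in $G/B$.

Let $A=\{\alpha\in\Phi^+:u^{-1}\alpha\in\Phi^+\}$. The cell $C^u\simeq\prod_{\alpha\in A}U_{-\alpha}$ has coordinates $x_\alpha$ of weight $\alpha$. So $R=\C[N]$ is positively graded, its units are constant, and $\Pic N=0$. Let $M$ be the lattice and $C$ the convex cone generated by the weights of $R$. ``Homogeneous'' refers to the grading by $M$.

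\begin{lemma}\label{lem:reduce}
A subvariety of $X_w$ is a component of the non-Cartier locus of a Weil divisor if and only if it is some $X_u$ with $\Pic N_{u,w}^\circ\ne0$. These subvarieties make \eqref{eq:rho} injective, and none can be omitted. Moreover, \textup{(DD)} holds if and only if $N^\circ$ is smooth whenever $\Pic N^\circ\ne0$. Likewise \textup{(WY)} holds if and only if $N^\circ$ is smooth whenever $N^\circ$ is Gorenstein and $N$ is not.
\end{lemma}
\begin{proof}
Every class on $X_w$ contains a $B$-stable divisor, because $C_w$ is an affine space. The components of its non-Cartier locus are therefore Schubert varieties. Near $C_u$ the divisor is $C_u\times D$, and $X_u$ is a component exactly when $D$ gives a nontrivial line bundle on $N^\circ$. Conversely, any such $D$ extends to $X_w$ by taking the closure of $C_u\times D$.

A nonzero class at $x$ extends to $X_w$, and it is nonzero at the generic point of a component of its non-Cartier locus through $x$. At that generic point no larger subvariety detects it. The last two assertions follow because a singular $N$ corresponds to a component of the singular locus exactly when $N^\circ$ is smooth.
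\end{proof}

\subsection{The weight cone}
The $T$-stable curves in $N$ are the root lines $U_{-\gamma}uB/B$ for $\gamma$ in
\[
E=\{\gamma\in A:s_\gamma u\le w\};
\]
see \cite{CK03}. We name each curve by its root. Call $\gamma\in E$ an \emph{atom} if $\ell(s_\gamma u)=\ell(u)+1$.

For a subtorus $S\subseteq T$, the component of $(G/B)^S$ through $uB$ is the flag variety of the Levi subgroup $Z_G(S)$. Cells and opposite cells meet it in cells and opposite cells \cite{BB03}. For a face $\Theta$ of $C$, the variety $N[\Theta]=\Spec\bigoplus_{\lambda\in\Theta}R_\lambda$ is the fixed locus of a subtorus on $N$, and it is irreducible. It is therefore a slice for a Levi subgroup of semisimple rank $\dim\Theta$.

We describe faces by their cross-sections. Thus an \emph{edge} is a two-dimensional face, and a \emph{triangle} or \emph{quadrilateral} is a three-dimensional face.

\begin{lemma}\label{lem:atoms}
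\leavevmode
\begin{enumerate}
\item[(a)] The map $(x_\gamma)_{\gamma\in E}:N\to\A^E$ is finite.
\item[(b)] If $\gamma\in E$ is not an atom, there is a rank-two Levi slice in $N$ containing $\gamma$ and two curves $\gamma',\gamma''$ such that $\gamma\in\R_{>0}\gamma'+\R_{>0}\gamma''$ and $s_{\gamma'}u,\ s_{\gamma''}u<s_\gamma u$.
\item[(c)] The extreme rays of $C$ are exactly the rays of the atoms.
\item[(d)] If $d\ge2$, the open sets $N_\alpha=\{x_\alpha\ne0\}$, for atoms $\alpha$, cover $N$ outside a subset of codimension at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The fibre over zero is $T$-stable and contains no $T$-stable curve, so it is the vertex.

(b) The difference $\ell(s_\gamma u)-\ell(u)$ counts the inversions of $s_\gamma$ in $A$, minus those outside $A$. Pair an inversion $\beta$ with $-s_\gamma\beta$. Their sum is a positive multiple of $\gamma$, so at least one lies in $A$. Hence
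\begin{equation}\label{eq:gap}
\ell(s_\gamma u)-\ell(u)=\#\{\beta\in A:-s_\gamma\beta\in A\}.
\end{equation}
Choose such a $\beta\ne\gamma$. In the rank-two Levi subgroup spanned by $\beta$ and $\gamma$, the same formula gives length difference at least three. The slice from $u$ to $s_\gamma u$ there contains the two outermost roots of $A$ in this plane. Take these as $\gamma',\gamma''$.

(c) By (a) and (b), the atoms span $C$. Dyer's theorem states that the extreme rays of the cone on the inversion set of $y$ are the inversions $\beta$ with $\ell(s_\beta y)=\ell(y)-1$ \cite{Dye19}, \cite[Section~4]{DH16}. For $y=uw_0$ it shows that each atom is extreme even in the cone on $A$.

(d) For $d=2$, every element of $E$ is an atom, so (a) applies. For $d\ge3$, the union of the $N_{u,v}$ with $v\lessdot w$ is the zero set of an extremal Pl\"ucker coordinate. Every component of the uncovered set passes through the vertex, so it meets this union in codimension at most one. By induction the intersection has dimension at most $d-3$.
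\end{proof}

\begin{lemma}\label{lem:ranktwo}
A rank-two Levi slice has finite class group. If atoms $\alpha,\alpha'$ span an edge of $C$, every unit of weight zero on $N_\alpha\cap N_{\alpha'}$ is constant.
\end{lemma}
\begin{proof}
In rank two, a Schubert variety of dimension at least two has two Schubert divisors and Picard rank two. It is therefore $\Q$-factorial, which gives the first claim.

A unit as in the second claim comes from the slice of the edge, so we may assume that $N$ is this slice. A component of $\{x_\alpha=0\}$ has a multiple $\operatorname{div}(h)$, where $h$ is homogeneous and divides a power of $x_\alpha$. The weight of $h$ lies on the extreme ray of $\alpha$, so $h$ is a scalar times a power of $x_\alpha$. The same holds for $\alpha'$. Thus a power of the unit is a scalar times a Laurent monomial in $x_\alpha,x_{\alpha'}$ of weight zero.
\end{proof}

\section{Line bundles and configurations of lines}\label{sec:lines}

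\subsection{The configuration}
Fix a nontrivial line bundle $\LL$ on $N^\circ$. Then $d\ge2$. Write $\LL=\OO(-D)|_{N^\circ}$ with $D$ a $T$-stable divisor. For $\gamma\in E$, choose a homogeneous section $\sigma_\gamma$ that generates $\LL$ along the punctured curve $\gamma$. Its weight $\mu_\gamma\in M$ is well defined modulo $\Z\gamma$. Put
\[
\Lambda_\gamma=\mu_\gamma+\R\gamma .
\]
Passing to a power of $\LL$ dilates these lines. Restricting to a face does not change the lines of that face. For an atom $\alpha$, a cocharacter contracts $N_\alpha$ onto the curve $\alpha$, so $\sigma_\alpha$ generates $\LL$ on all of $N_\alpha$.

Suppose $\gamma,\gamma'$ lie on an irreducible $T$-stable subvariety whose weights span a plane. Then $\sigma_\gamma/\sigma_{\gamma'}$ restricts to a nonzero rational function there, so $\Lambda_\gamma$ meets $\Lambda_{\gamma'}$. In particular the lines of adjacent atoms meet. On a punctured rank-two Levi slice, a power of $\LL$ is trivial by Lemma~\ref{lem:ranktwo}, so all the lines of that slice have a common point.

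Call a face \emph{concurrent} if the lines of its atoms have a common point. A triangle is concurrent, since three pairwise meeting lines with independent directions share a point. Following chains of triangles along common edges shows that simplicial polytopes of dimension at least three are concurrent. So is the join of two nonempty faces, and in particular every pyramid.

A quadrilateral that is not concurrent is \emph{skew}. Its four meeting points are distinct, because any three of its atoms are independent. Its opposite lines do not meet.

\begin{lemma}\label{lem:glue}
\leavevmode
\begin{enumerate}
\item[(a)] If the lines of all atoms pass through $\mu$, then so does every $\Lambda_\gamma$, and $\mu\notin M$.
\item[(b)] If $\alpha_1,\dots,\alpha_4$ are the atoms of a skew quadrilateral and $\sum r_i\alpha_i=0$ with $r_i\in\Z$, then $\prod x_{\alpha_i}^{r_i}$ is constant on $N$.
\end{enumerate}
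\end{lemma}
\begin{proof}
Let adjacent lines meet at $\mu_\alpha+i\alpha=\mu_{\alpha'}+i'\alpha'$. If $i,i'$ are integers, Lemma~\ref{lem:ranktwo} shows that $x_\alpha^i\sigma_\alpha$ and $x_{\alpha'}^{i'}\sigma_{\alpha'}$ are proportional. After passing to a power of $\LL$, they are integers on every edge.

In (a) these sections all agree up to scalars, because the graph of $C$ is connected. By Lemma~\ref{lem:atoms}(d) they trivialize that power, so $\mu$ lies on every line. If $\mu\in M$, no power is needed, since roots are primitive in the root lattice. Then $\LL$ would be trivial.

For (b), multiply the four proportionalities. This shows that a Laurent monomial in the $x_{\alpha_i}$ is constant. Its exponents measure the distances between the meeting points, so they are nonzero. They form a relation among the $\alpha_i$, and such a relation is unique up to scale.
\end{proof}

\begin{proposition}\label{prop:torsion}
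If $C$ is concurrent, no two elements of $E$ span a saturated sublattice of $M$. If moreover $\Phi$ is classical, $N$ is a Veronese cone.
\end{proposition}
\begin{proof}
Write the common point as $\mu_\gamma+r\gamma=\mu_{\gamma'}+r'\gamma'$. Then $r\gamma-r'\gamma'\in M$, while $r\notin\Z$ by Lemma~\ref{lem:glue}(a).

In a classical root system this forces $\gamma,\gamma'$ to be orthogonal long roots of a subsystem $B_2$, with $(\gamma+\gamma')/2\in M$. So $E$ is linearly independent, and $N$ is toric by Lemma~\ref{lem:atoms}(a). The only roots in $C$ are the elements of $E$ and their pairwise averages. These generate $M$, which identifies $N$.
\end{proof}

\subsection{Split configurations}
Suppose $C$ is not concurrent. Call it \emph{split} if the following conditions hold.
\begin{itemize}
\item The atoms form an array $\alpha_{pq}$, with rows $0\le p\le k$, where $k\ge1$, and at least two columns.
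\item There are rational vectors $a_p,b_q$ such that $a_p+b_q$ is a positive multiple of $\alpha_{pq}$.
\item There are linear forms $n_p$ with $n_p(a_{p'}+b_q)=\delta_{pp'}$.
\item Each row is concurrent.
\end{itemize}
Then $C$ is the cone over the product of the simplex $\conv(a_p)$ and the polytope $\conv(b_q)$. For example, a skew quadrilateral is split.

The columns are simplices, so they too are concurrent. The common points of row $p$ and column $q$ differ by a multiple $c_{pq}(a_p+b_q)$. Comparing two rows and two columns shows that $c_{pq}$ is constant. It is nonzero because $C$ is not concurrent. After a translation and a homothety, $\Lambda_{\alpha_{pq}}$ therefore joins $a_p$ to $-b_q$. In particular, the product of an edge of each factor is a skew quadrilateral.

\begin{lemma}\label{lem:local}
Let $C$ be split, let $\alpha=\alpha_{pq}$, and let $y\in N_\alpha$. Modulo $\R\alpha$, the weight cone of $\overline{Ty}$ is spanned by roots $\gamma\in E$ that satisfy $x_\gamma(y)\ne0$ and lie in the cone of row $p$ or of column $q$.
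\end{lemma}
\begin{proof}
Call a line standard if it joins some $a\in\conv(a_p)$ to some $-b$ with $b\in\conv(b_q)$. Suppose two distinct standard lines meet, say $a-s(a+b)=a'-s'(a'+b')$. Applying $\sum_pn_p$ gives $s=s'$. Applying each $n_p$ then gives $a=a'$ or $s=1$. So the lines share $a$ or share $-b$.

Every $\Lambda_\gamma$ is standard, by induction on $\ell(s_\gamma u)$. Indeed, in Lemma~\ref{lem:atoms}(b) the line $\Lambda_\gamma$ passes through the common point of $\Lambda_{\gamma'}$ and $\Lambda_{\gamma''}$, and its direction lies between theirs.

Modulo $\R\alpha$, the weight cone of $\overline{Ty}$ is spanned by its extreme rays $\gamma$ adjacent to $\alpha$. Each is a curve of $\overline{Ty}$, so $x_\gamma(y)\ne0$. The edge joining it to $\alpha$ gives a $T$-stable surface, so $\Lambda_\gamma$ meets $\Lambda_\alpha$. Hence $\Lambda_\gamma$ contains $a_p$ or $-b_q$.
\end{proof}

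\begin{lemma}\label{lem:square}
Suppose two adjacent edges of a skew quadrilateral $\Theta$ contain no element of $E$ other than atoms. Then $N[\Theta]$ is a toric threefold. In particular $E\cap\Theta$ consists of the four atoms.
\end{lemma}
\begin{proof}
Let the edges join $\alpha$ to $\alpha'$ and to $\alpha''$. By Lemma~\ref{lem:local}, the zero set of $x_{\alpha'}$ and $x_{\alpha''}$ in $N[\Theta]_\alpha$ is the curve $\alpha$. So the dimension is at most three.
\end{proof}

\begin{proposition}\label{prop:split}
Let $C$ be split, and suppose every element of $E$ in the cone of a column is an atom. Then $N$ is a weighted Segre cone. If also $a_p+b_q=\alpha_{pq}$ and the $n_p$ are integral on $M$, then $N^\circ$ is a fibre bundle over $\PP^k$ whose fibre is the punctured slice of a row.
\end{proposition}
\begin{proof}
\emph{The divisors.} Let $D_p$ be the slice of the face $n_p=0$. For $p'\ne p$, Lemma~\ref{lem:local} shows that $D_p$ is the zero set of $x_{\alpha_{pq}}$ on $N_{\alpha_{p'q}}$. So $D_p$ is a prime divisor.

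Rescale $n_p$ to be primitive on $M$. It grades $R$ nonnegatively, with degree-zero part $\C[D_p]$. Localizing this part to its fraction field gives a normal graded domain of dimension one, which is a polynomial ring on a generator of degree one. Hence the order of a homogeneous function along $D_p$ is its $n_p$-degree.

\emph{Their classes.} Choose powers $X_{pq}$ of the $x_{\alpha_{pq}}$ with weights $r(a_p+b_q)$, for one integer $r>0$. By Lemma~\ref{lem:glue}(b), the ratio $X_{pq}/X_{p'q}$ is independent of $q$ up to a scalar. On every chart $N_{\alpha_{p''q}}$, its zeros and poles lie in $D_p\cup D_{p'}$. By Lemma~\ref{lem:atoms}(d), positive multiples of $D_p$ and $D_{p'}$ are linearly equivalent.

No positive multiple of $D_p$ is principal. Its equation would divide a power of $x_{\alpha_{pq}}$ for every $q$, so its weight would lie on two different extreme rays. Let
\[
M_0=\Bigl\{m\in\Z^{k+1}:\sum m_pD_p\text{ is principal}\Bigr\},\qquad\Gamma=\Z^{k+1}/M_0.
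\]
Then $\Gamma\otimes\Q\simeq\Q$, with all basis vectors positive. Put $\mathbb S=\Hom(\Gamma,\Gm)\subseteq\Gm^{k+1}$.

\emph{The quotient.} Grade $R$ by $(n_0,\dots,n_k)$. For $m\in M_0$, choose $t^m$ with divisor $\sum m_pD_p$, multiplicatively in $m$. It has degree $m$. Let $R'$ be the normalization of $R[t^m:m\in M_0]$. Its elements are regular off $\bigcup D_p$, so $R'_m=R_m$ for all $m\in\Z_{\ge0}^{k+1}$.

Set $S=R'/(t^m-1:m\in M_0)$ and $V=\Spec S$. Then $S$ is $\Gamma$-graded, $R'_m\simeq S_{[m]}$, and $\Spec R'=\Gm^{k+1}\times^{\mathbb S}V$. So $V$ is normal of dimension $d-k\ge2$.

The grading of $S$ by $\Gamma\otimes\Q$ is nonnegative. If $[m]$ is torsion and $0\ne h\in R'_m$, a power of $h$ is a scalar multiple of some $t^{m'}$. Then $m\in M_0$ and $h\in\C t^m$. Thus the degree-zero part of $S$ is $\C$, and $V$ is irreducible and contracts to a point. Finally,
\[
R=\bigoplus_{m\ge0}S_{[m]}\,z^m=S[z_0,\dots,z_k]^{\mathbb S},
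\]
where $z^m$ has degree $-[m]$. The action is free where all $z_p\ne0$. It is generically free along $z_p=0$, because $n_p$ is primitive.

Under the last hypothesis, $x_{\alpha_{pq}}/x_{\alpha_{p'q}}$ has divisor $D_p-D_{p'}$. So $\mathbb S=\Gm$ acts on $\A^{k+1}$ by scalars, and $S=\bigoplus_jR_{(j,0,\dots,0)}$ is the ring of row~$0$.
\end{proof}

\subsection{A forbidden quadrilateral}
From now on $e_i$ also denotes the root on the ray of $e_i$, which is $2e_i$ in type~C.

\begin{lemma}\label{lem:forbidden}
No skew quadrilateral has atoms $e_h+e_c$, $e_h-e_d$, $e_h-e_c$, $e_d$, for signed indices $h,c,d$.
\end{lemma}
\begin{proof}
Pass to the slice of such a face, in type $B_3$ or $C_3$. Its edges contain no further roots, so it has dimension three by Lemma~\ref{lem:square}. The four roots lie in $A$. Neither $e_d+e_c$ nor $e_d-e_c$ does, because $e_h\pm e_c$ are extreme in the cone on $A$. After changing the sign of $c$ if necessary, this forces $(h,c,d)=(1,2,3)$ in the standard positive system, and $u=s_{e_2}=s_2s_3s_2$.

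So $w$ has length six and lies above $s_1s_2s_3s_2$, $s_2s_3s_2s_1$ and $s_3s_2s_3s_2$. A word with a single $s_1$ would need seven letters. Thus a reduced word for $w$ contains each letter twice, and it has the subword $s_1s_2s_3s_2s_1=s_{e_1}$. In the Levi subgroup on the indices $1,2$, the slice from $u$ to $s_{e_1}$ is a surface containing both curves $e_1\pm e_2$. Two opposite lines therefore meet, a contradiction.
\end{proof}

\section{The classical configurations}\label{sec:cones}

Let $\Phi$ be classical, and discard the coordinates that occur in no atom. Use signed indices $\Pi=\{0,\pm1,\dots,\pm n\}$, with $\bar s=-s$, $e_{\bar s}=-e_s$ and $e_0=0$. A \emph{square} is a polytope $\conv(\pm e_c,\pm e_d)$ with $e_c,e_d$ independent.

\begin{theorem}\label{thm:cones}
If $C$ is not concurrent, its atoms form one of the following families. In the first four, $C$ is split.
\begin{enumerate}
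\item[(S1)] $e_h-e_t$ for $h\in H$ and $t\in L$, with one row for each $h$.
\item[(S2)] $e_h-e_t$ for $h\in H$ and $t\in L_h$. Each $\conv(e_t:t\in L_h)$ is a segment parallel to a fixed vector $\eta$, or a square with a side parallel to $\eta$. They are not all the same segment. The columns are the edges parallel to $\eta$.
\item[(S3)] The columns $(e_h-e_c,\ e_h-e_d,\ e_h-e_z)$ for $h\in H$, and the column $(e_d+e_z,\ e_c+e_z,\ e_c+e_d)$.
\item[(S4)] The columns $(e_h-e_c,\ e_h-e_d)$ for $h\in H\ne\varnothing$, some columns $(e_h+e_d,\ e_h+e_c)$ with $h\in H$, some columns $(e_d-e_z,\ e_c-e_z)$, and at most one of $(e_d,e_c)$, $(2e_d,\ e_c+e_d)$, $(e_c+e_d,\ 2e_c)$.
\item[(T1)] $e_h\pm e_c$ and $e_h\pm e_d$ for $h\in H$, with every quadrilateral skew.
\item[(T2)] $e_k$, $e_i+e_k$, $e_j+e_k$, $e_i+e_j$ for $i\in I$, $j\in J$, $k\in K$, three nonempty sets. Up to translation and homothety, for $s\in I\cup K$ and $h\in J\cup K$, the line of the atom on the ray of $e_s+e_h$ joins $e_h$ to $-e_s$.
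\end{enumerate}
\end{theorem}

\subsection{Signed posets and filters}
The facets of the dual cone $C^\vee$ correspond to the atoms. Say that $\alpha$ is \emph{tight} at $f\in C^\vee$ if $\langle f,\alpha\rangle=0$, and write $f_s=\langle f,e_s\rangle$. Define $\varphi$ on the boundary of $C^\vee$ by $\varphi(f)=\langle f,\mu_\alpha\rangle$ for any atom $\alpha$ tight at $f$. This is well defined, because adjacent lines meet and the graph of every face is connected. The function $\varphi$ is linear on each facet, but it is not the restriction of a linear function. We may rescale it and add linear functions to it.

If $\alpha$ does not involve the index $\pm s$, let $\partial_s\alpha$ be the constant $e_s$-coordinate of $\Lambda_\alpha$. Then
\begin{equation}\label{eq:partial}
\partial_s\alpha=\varphi(f+e_s)-\varphi(f)\quad\text{if $f,\,f+e_s\in C^\vee$ and $\alpha$ is tight at both.}
\end{equation}

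Write $s\to t$ if $t\ne\bar s$ and $e_s-e_t$ is an atom. The same atom gives $\bar t\to\bar s$. The arrows generate a partial order on $\Pi$, with $s>t$ when $s\to t$. Since atoms are extreme, we have:
\begin{itemize}
\item[(E1)] if $s\to t$, nothing lies strictly between $s$ and $t$;
\item[(E2)] if $s\to0$, only $0$ lies strictly between $s$ and $\bar s$;
\item[(E3)] if $s\to\bar t$ with $s,t\ne0$, then $e_s$ and $e_t$ are not both in $C$.
\end{itemize}
A \emph{source} is a nonzero maximal element. A \emph{filter} is an upward closed set $F$ with $F\cap\bar F=\varnothing$. We identify it with $\sum_{s\in F}e_s\in C^\vee$, and write $F+s$ and $F-s$ for adding and removing an element. Every $f\in C^\vee$ is a positive combination of the filters $\{s:f_s>\tau\}$ with $\tau\ge0$. An atom tight at $f$ is tight at all of these. Put $F_s=\{t:t\ge s\}$.

\subsection{Covering sets of sources}\label{ss:cover}
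Let $H$ be a set of sources such that every atom has the form $h\to t$ with $h\in H$. Put $Z=\Pi\setminus(H\cup\bar H)$, and suppose each $L_h=\{t\in Z:h\to t\}$ is nonempty. Write $h\sim h'$ if $h\ne h'$ and $e_h+e_{h'}$ is an atom. Let
\[
Q_h=\conv(e_t:t\in L_h),\qquad\psi_h=\max_{t\in L_h}f_t.
\]
The function $\psi_h$ depends only on $f_Z=(f_t)_{t\in Z}$. The cone $C^\vee$ is defined by $f_h\ge\psi_h$, together with $f_h+f_{h'}\ge0$ for $h\sim h'$.

If $|H|\ge2$, normalize so that $\varphi(e_h)=0$ for all $h\in H$. On the facets $h\to t$ with $t\in L_h$, the function $\varphi$ is then a function $\varphi_h$ of $f_Z$ alone, linear on each domain of linearity of $\psi_h$. This is also true if $|H|=1$. Taking $f_h=\psi_h$, $f_{h'}=\psi_{h'}$ and the other coordinates in $H$ large gives
\begin{equation}\label{eq:agree}
\varphi_h=\varphi_{h'}\ \text{ everywhere if }h\not\sim h',\qquad
\varphi_h=\varphi_{h'}\ \text{ where }\psi_h+\psi_{h'}\ge0\text{ if }h\sim h'.
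\end{equation}

The polytope $Q_h$ is a point, a pyramid or a cross-polytope. Unless it is a square, the corresponding face of $C$ is concurrent. This says that $\varphi_h$ is a multiple of $\psi_h$ plus a linear function. If $Q_h$ is a square, then
\begin{equation}\label{eq:sq}
\varphi_h=a|f_c-f_d|+a'|f_c+f_d|+\text{linear},
\end{equation}
and the face is concurrent exactly when $a=a'$.

\begin{lemma}\label{lem:cayley}
If the relation $\sim$ is empty, we are in case \textup{(S1)}, \textup{(S2)} or \textup{(T1)}.
\end{lemma}
\begin{proof}
By \eqref{eq:agree}, all the $\varphi_h$ equal one nonlinear function $\varphi_0$.

Suppose the face of every $Q_h$ is concurrent. Then $|H|\ge2$, and the $Q_h$ are positively homothetic of positive dimension. If they are equal, we have (S1). They are equal whenever their dimension is at least two. Indeed, such a polytope has an edge $[e_s,e_t]$ with $e_s,e_t$ independent. The only other parallel segment available is its translate by $-e_s-e_t$, and this translation takes no third vertex to a point $e_r$. So unequal $Q_h$ are parallel segments, and $\varphi_0$ is a multiple of some $|\langle f,\eta\rangle|$ plus a linear function.

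Otherwise \eqref{eq:sq} holds for some $h$, with $a\ne a'$. If $|H|=1$, subtract a multiple of $f_h$ to make $a'=0$. If $aa'\ne0$, every $Q_h$ is this same square. The linear pieces of $\varphi_0$ are then distinct, so every quadrilateral is skew. This is (T1). If $aa'=0$, then $\varphi_0$ is again a multiple of some $|\langle f,\eta\rangle|$ plus a linear function. Each $Q_h$ is then the square or a segment parallel to $\eta$.

In both cases involving $\eta$, pair the atoms along the edges parallel to $\eta$, and scale each pair to have difference $\eta$. This gives two rows. The sign of $\langle f,\eta\rangle$ is constant on the facets of a row, so each row is concurrent. To obtain $n_0$ and $n_1$, take a form on the $Z$-coordinates with value $\mp1$ on $\eta$ that vanishes on the other side of the square, if there is one. Then choose its values on the $e_h$ so that it vanishes on one row. This is (S2).
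\end{proof}

\subsection{The additive case}
By Lemma~\ref{lem:cayley}, we may now assume that no source occurs in every atom. Then every filter of the form $F_s$ lies on the boundary of $C^\vee$. For such $s$, define $m_s$ recursively by $\sum_{t\ge s}m_t=\varphi(F_s)$. For any filter put $m(F)=\sum_{s\in F}m_s$.

\begin{lemma}\label{lem:additive}
If $\varphi(F)=m(F)$ for every boundary filter, Theorem~\ref{thm:cones} holds.
\end{lemma}
\begin{proof}
Here $\varphi(f)=\sum_sm_s\max(f_s,0)$. Up to a linear function, this is $\sum_i\kappa_i|f_i|$, summed over the $i>0$ for which $f_i$ changes sign on $C^\vee$. Put $\kappa_{\bar\imath}=\kappa_i$. Linearity on facets gives:
\begin{itemize}
\item[$(*)$] if $\kappa_i\ne0$ and $f_i$ changes sign on the facet of $\alpha$, then $\alpha=\pm e_i\pm e_{i'}$ with $\kappa_{i'}=-\kappa_i$.
\end{itemize}
Choose $s$ with $\kappa_s\ne0$. Let $H$ be the set of elements strictly above $s$ or $\bar s$. Then $H$, $H+s$ and $H+\bar s$ are filters. An atom tight at $H$ would be tight at the other two, contrary to $(*)$. So $H$ consists of sources, and the hypotheses of Section~\ref{ss:cover} hold. Each $L_h$ contains $s$ or $\bar s$.

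By Lemma~\ref{lem:cayley}, assume that $\sim$ is nonempty. If $t\in L_h$ and $t\notin\{0,s,\bar s\}$, then $f_s$ changes sign on the facet $h\to t$. So $L_h\subseteq\{0,s,\bar s\}$. By (E3), some $j\in H$ has $0\notin Q_j$, say $L_j=\{s\}$. The facet $j\to s$ gives $\kappa_j=-\kappa_s$.

Let $h\ne j$. If $h\not\sim j$, take $f_s=f_j=-1$, $f_h=\psi_h$, and the other coordinates in $H$ large. Increasing $f_j$ contradicts $(*)$. So $h\sim j$, and $\bar s\notin L_h$ by (E1). If $L_h=\{s\}$, then $\kappa_h=\kappa_j$, while $f_j$ changes sign on the facet of $e_h+e_j$. This too contradicts $(*)$. Hence $L_h=\{0,s\}$.

The atoms are thus those of (T2), with $I=\{\bar s\}$, $J=\{j\}$ and $K=H-j$. We may take $\varphi=\min(f_j,0)+\max(f_s,0)$. On each of the four kinds of facet this equals $\min_{h\in H}f_h$, which gives the stated lines.
\end{proof}

\subsection{A minimal nonadditive filter}
From now on, let $F$ be a minimal boundary filter with $\varphi(F)\ne m(F)$.

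\begin{lemma}\label{lem:minimal}
We have $F=H+c+d$, where $H$ is a nonempty set of sources and the arrows inside $F$ are exactly $h\to c$ and $h\to d$ for $h\in H$. Every atom has the form $s\to t$ with $s\in F$. After normalization, $\varphi$ vanishes on the boundary filters properly contained in $F$, and
\begin{equation}\label{eq:cd}
\varphi=f_d\ \text{ on the facets }h\to c,\qquad\varphi=f_c\ \text{ on the facets }h\to d.
\end{equation}
\end{lemma}
\begin{proof}
Suppose $F=F'\cup F''$ for proper subfilters at which a common atom is tight. Then $\varphi(F)=\varphi(F')+\varphi(F'')-\varphi(F'\cap F'')=m(F)$. So no such decomposition exists.

By the definition of $m$, the filter $F$ has at least two minimal elements $c,d$. Apply the observation to $F-c$ and $F-d$. It shows that every atom has an end in $F\cup\bar F$, and that every arrow inside $F$ ends at $c$ or $d$. Such an arrow exists, because $F$ is on the boundary. Since $c,d$ were arbitrary, they are the only minimal elements. The other elements of $F$ are sources. If $h\to c$ but not $h\to d$, the decomposition $F=(F-d)\cup F_d$ gives a contradiction. The same holds with $c,d$ exchanged.

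Normalize so that $m_s=0$ for $s\in F$ and $\varphi(F)=1$. For nonzero $z\notin F\cup\bar F$, the set $F+z$ is a filter on all the facets $h\to c$ and $h\to d$. Subtract a linear function of these coordinates so that $\varphi(F+z)=1$. Now $\varphi=f_d$ at the filters $\{h'\}$ with $h'\in H-h$, and at $H+c$, $F$ and each $F+z$. These span the hyperplane of $h\to c$. The other formula is symmetric.
\end{proof}

\begin{lemma}\label{lem:covering}
If every atom involves $H$, Theorem~\ref{thm:cones} holds.
\end{lemma}
\begin{proof}
Use Section~\ref{ss:cover}, and assume by Lemma~\ref{lem:cayley} that $\sim$ is nonempty. Replace $\varphi$ by $f_c+f_d-\varphi$. By \eqref{eq:cd}, $\varphi_h=\psi_h$ whenever $Q_h$ is not a square. If $h\sim h'$, then $L_h\cap\bar L_{h'}=\varnothing$ by (E1). Both sets contain $c$ and $d$, so neither polytope is a square.

Let $j\sim k$. By (E3) we may suppose $0\notin Q_j$. On the facet of $e_j+e_k$ write $\varphi=af_j+\lambda(f_Z)$ with $\lambda$ linear. Setting first $f_j=\psi_j$ and then $f_k=\psi_k$ gives
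\[
(1-a)\psi_j=\lambda=(1+a)\psi_k\qquad\text{where }\psi_j+\psi_k<0.
\]
This open set contains $-\sum_{t\in L_j}e_t$, and $\psi_j$ is not linear near that point. So $a=1$ and $\lambda=0$. Then $\psi_k$ vanishes on an open set, which means $k\to0$.

Put $J=\{h:0\notin Q_h\}$ and $K=\{h:h\to0\}$. We have shown that $\sim$ only joins $J$ to $K$. Since $\psi_j\ne\psi_k$, \eqref{eq:agree} shows that every $h$ is joined to $j$ or to $k$. It then shows that $\sim$ joins all of $J$ to all of $K$, and that $L_h$ is constant on each. Evaluating \eqref{eq:agree} at $f_Z=e_t$, for nonzero $t\in L_j\cup L_k$, gives $L_k=L_j\cup\{0\}$. This is (T2) with $I=\bar L_j$. The formulas for $\varphi$ give the stated lines.
\end{proof}

\begin{lemma}\label{lem:three}
If some atom does not involve $H$, we are in case \textup{(S3)} or \textup{(S4)}.
\end{lemma}
\begin{proof}
Now put $Z=\Pi\setminus(F\cup\bar F)$. The atoms not involving $H$ are among $c\to\bar d$ and $c\to z$, $d\to z$ with $z\in Z$. The filter $H$ is on the boundary, so $\varphi(H)=0$. By \eqref{eq:cd}, and by \eqref{eq:partial} at $H$,
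\begin{equation}\label{eq:clash}
\partial_d(h\to c)=1,\qquad\partial_d(c\to z)=0\quad(z\in Z).
\end{equation}
All statements below also hold with $c$ and $d$ exchanged.

\smallskip\noindent\emph{Common lower neighbours.}
Suppose $c\to z$ with $0\ne z\in Z$, but not $d\to z$. Then $c\to z$ and $h\to c$ are both tight at $H+c+z$ and at $F+z$, contrary to \eqref{eq:clash}. So $c$ and $d$ have the same set $L$ of lower neighbours in $Z\setminus\{0\}$.

\smallskip\noindent\emph{There is no atom $h\to0$ or $h\to\bar h'$.}
Let $\alpha$ be one, with $h'=h$ in the first case. By (E1) and (E2), neither $h$ nor $h'$ lies above $\bar c$ or $\bar d$. Thus none of $c\to0$, $d\to0$, $c\to\bar d$ is an atom, so there is some $z\in L$. Also $F'=F_{\bar c}\cup F_{\bar d}$ is a filter containing none of $h,h',c,d$. The atoms $\alpha$ and $h\to c$ are tight at $F_{\bar d}$ and at $F_{\bar d}-\bar d$. The atoms $\alpha$ and $c\to z$ are tight at $F'$ and at $F'-\bar d$. This contradicts \eqref{eq:clash}.

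\smallskip\noindent\emph{An atom $h\to z$ with $0\ne z\in Z$ forces \textup{(S3)}.}
By (E1), $z\notin L$. The atom is tight at $H+z$, $H+z+c$, $H+z+d$ and $F+z$. By \eqref{eq:cd}, the last three have values $0,0,1$. Hence $\varphi(H+z)=-1$ and $\partial_d(h\to z)=1$. An atom $c\to z'$ with $z'\in Z$, $z'\ne\bar z$, would be tight at $H+z$ and $H+z+d$, contrary to \eqref{eq:clash}. So the atoms not involving $H$ are among $c\to\bar d$, $c\to\bar z$, $d\to\bar z$.

If $L$ is empty, then $c\to\bar d$ is an atom. Formula \eqref{eq:partial} gives $\partial_z(c\to\bar d)=-1$ at $H$, and gives $0$ at $H+c+\bar d$. So $L=\{\bar z\}$. If $c\to\bar d$ is not an atom, then $h\to z$ and $c\to\bar z$ are tight at $H+z+\bar c$ and $H+z+\bar c+d$, again a contradiction. Thus all three atoms occur.

Suppose some $h'\in H$ has no arrow to $z$. Then $h\to z$ is tight at $\{h'\}$ and at $H+z-h'$. The function $\varphi$ vanishes at both, since the second lies on the facet $h'\to c$. This contradicts $\varphi(H+z)=-1$. So all of $H$ has arrows to $z$.

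The equality $L=\{\bar z\}$ determines $z$, and (E1) excludes $h\to\bar c$ and $h\to\bar d$. The atoms are therefore those of (S3). They span the cone over a product of two simplices, which is split.

\smallskip
Assume from now on that there is no such atom. If $L\cap\bar L=\varnothing$, then $\bar L$ consists of sources.

\smallskip\noindent\emph{Either none or exactly two of $c\to0$, $d\to0$, $c\to\bar d$ are atoms.}
By (E1), not all three are. If any one is, then $L\cap\bar L=\varnothing$ by (E1) or (E2).

Suppose only $c\to\bar d$ is. It is tight at $H+\bar L+c+\bar d$ and $H+\bar L+d+\bar c$, where $\varphi=-1$ by \eqref{eq:cd}. So $\varphi(H+\bar L)=-1$. But it is also tight at $H$ and at $\bar L$, where $\varphi=0$.

Suppose only $d\to0$ is, and fix $h\in H$. If $h\to\bar c$ is not an atom, then $d\to0$ and $h\to d$ are tight at $F_{\bar c}$ and $F_{\bar c}-\bar c$, contrary to \eqref{eq:clash}. If it is an atom, the atoms tight at $H-h+\bar L$ are $e_h\pm e_c$, $e_h-e_d$ and $e_d$. This quadrilateral is skew by \eqref{eq:clash}, contrary to Lemma~\ref{lem:forbidden}.

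\smallskip\noindent\emph{If $h\to\bar c$, then $h\to\bar d$.}
By (E1) and the previous step, none of $c\to0$, $d\to0$, $c\to\bar d$ is an atom, and $L\cap\bar L=\varnothing$. So there is some $z\in L$. The atoms $h\to\bar c$ and $c\to z$ are tight at $H+\bar L+\bar c$ and $H+\bar L+\bar c+d$. If $h\to\bar d$ were not an atom, then $h\to\bar c$ and $h\to c$ would be tight at $F_{\bar d}$ and $F_{\bar d}-\bar d$. This contradicts \eqref{eq:clash}.

\smallskip\noindent\emph{The splitting.}
The atoms are now those of (S4), and each column has difference $e_c-e_d$. Define $n_1$ to have value $r$ on $e_c$ and on the $e_h$, and value $r-1$ on $e_d$ and on the $e_z$ with $z\in L$. Take $r=\frac12$ if the first row contains $e_c+e_d$ or some $e_h+e_d$. In that case $L\cap\bar L=\varnothing$ and $e_d$ is not an atom. Otherwise take $r=1$. Then $n_1$ vanishes on the first row and equals one on the second. The form $n_0$ is symmetric.

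In each row, the atoms that involve $H$ and those that do not span independent nonzero subspaces. So each row is a join, and it is concurrent.
\end{proof}

Lemmas~\ref{lem:cayley}--\ref{lem:three} prove Theorem~\ref{thm:cones}.

\section{Detectors and canonical loci}\label{sec:detect}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}, we must show that $\Pic N^\circ\ne0$ exactly for the three kinds of cone. Let $\LL$ be nontrivial. If $C$ is concurrent, apply Proposition~\ref{prop:torsion}. Otherwise apply Theorem~\ref{thm:cones}.

\smallskip\noindent\emph{The split families.}
The cone of a column contains a root other than its atoms in only three situations:
\begin{itemize}
\item in (S1) with $0\in L$, the root $e_h+e_{h'}$, on the quadrilateral $e_h$, $e_{h'}$, $e_{h'}-e_t$, $e_h-e_t$;
\item in (S2) with $L_h=\{s,\bar s\}$, the root $e_h$, on the quadrilateral given by $L_h$ and a shorter segment $L_{h'}$;
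\item in (S4) with the column $(e_d,e_c)$, the root $e_c+e_d$, on the quadrilateral $e_c$, $e_d$, $e_h-e_c$, $e_h-e_d$.
\end{itemize}
Each of these quadrilaterals is skew, and its other three edges contain no further roots. By Lemma~\ref{lem:square}, the extra root is not in $E$. So Proposition~\ref{prop:split} makes $N$ a weighted Segre cone.

\smallskip\noindent\emph{The families \textup{(T1)} and \textup{(T2)}.}
In (T2), the quadrilaterals on the index sets $\{k,k',i\}$, $\{k,k',j\}$ and $\{i,j,k\}$ are skew. Their relations express every atom through the independent atoms $e_k$, $e_i+e_{k_0}$, $e_j+e_{k_0}$, for a fixed $k_0\in K$. In (T1), too, the relations of the skew quadrilaterals span all relations among the atoms. By Lemma~\ref{lem:glue}(b), the image of $N$ in the atom coordinates is dense in a $T$-orbit closure with weight cone $C$.

Suppose some $\gamma\in E$ is not an atom, and choose one with $\ell(s_\gamma u)$ least. In Lemma~\ref{lem:atoms}(b), the roots $\gamma',\gamma''$ are then atoms. They are the only atoms whose coordinates are nonzero on that rank-two slice, so they span an edge of $C$. The only edges containing a further root are those joining $e_k$ to $e_{k'}$ in (T2). Lemma~\ref{lem:square} excludes these. So $E$ consists of atoms, and $N$ is toric by Lemma~\ref{lem:atoms}(a).

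In (T2) the atoms generate the root lattice. So for $|K|\ge2$ the slice is the partially symmetric cone, with the integer lattice in type~B and the even lattice in type~C. In (T1), and in (T2) with $|K|=1$, the cone $C$ is over a product of simplices. Let the $a_p$ be the vertices of one factor. A multiple of $\min_p\langle f,a_p\rangle$ defines a toric line bundle on $N^\circ$ \cite[Chapter~4]{CLS11}. Its configuration is split, so Proposition~\ref{prop:split} applies.

\smallskip\noindent\emph{The converse.}
A punctured Veronese cone has Picard group $\Z/2$. A punctured weighted Segre cone is the geometric quotient of the product of the two punctured factors. A sufficiently divisible character of $\mathbb S$ of infinite order descends to a line bundle on it. A trivialization would extend to a nonconstant unit on $\A^{k+1}\times V$, and there is none. For a partially symmetric cone, $\min_{h\in J\cup K}f_h$ is linear on each facet of the dual cone but not on the whole boundary. A multiple of it defines a nontrivial line bundle on the punctured cone.
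\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gor}]
Schubert varieties are Cohen--Macaulay, so the non-Gorenstein locus is the non-Cartier locus of the canonical divisor. By Theorem~\ref{thm:main}, it is the union of the members of $\mathcal D(X)$ whose slice has nonzero canonical class.

In the first two cases the quotient map is a torsor in codimension one. So the canonical class vanishes exactly when there is an invariant nowhere vanishing top form upstairs.

An affine toric variety is Gorenstein exactly when some lattice point has value one on every primitive facet form \cite[Chapter~8]{CLS11}. For \eqref{eq:ps}, the coordinate facets force this point to be $(1,\dots,1)$. The two remaining forms then take the values $|K|\pm(|I|-|J|)$, halved for the even lattice. Since $|K|\ge2$, both equal one only in the stated case.
\end{proof}

\section{The types in which detection holds}\label{sec:low}

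A Schubert variety for a product of groups is a product, and its $B$-stable divisors are sums of pullbacks from the factors. Its singular and non-Cartier loci are unions of the corresponding pullbacks. So it suffices to prove Theorem~\ref{thm:range} for simple $G$. Type~A is \cite[Theorem~1.2]{Dou26}. For the other positive cases we use the criteria of Lemma~\ref{lem:reduce}.

\begin{proposition}
\textup{(DD)} holds in types $B_2$, $G_2$ and $D_4$.
\end{proposition}
\begin{proof}
Let $\LL$ be nontrivial. In rank two there are two atoms, so $C$ is concurrent. If $d\ge3$, some $\gamma\in E$ has $\ell(s_\gamma u)=\ell(u)+3$. By \eqref{eq:gap}, it is the root next to an atom. Neighbouring roots form a basis of the root lattice, contrary to Proposition~\ref{prop:torsion}. So $d=2$, and $N^\circ$ is smooth by normality.

In $D_4$, a sublattice generated by roots is saturated unless it has type $4A_1$. So $C$ is not concurrent, and the atoms generate $M$. Family (T2) does not occur. In (T1), $N$ is the cone over a product of projective spaces.

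In (S1)--(S4), we have $a_p+b_q=\alpha_{pq}$, and $\eta=a_1-a_0$ is a root. By Proposition~\ref{prop:split}, it suffices to show that the punctured slice of row~$0$ is smooth. The atoms of this row satisfy $(\alpha,\eta)=-1$. So does every root in their cone, since $-\eta$ is not in that cone. Such a root lies in the convex hull of the atoms, so it is one of them. The slice therefore embeds in the space of its atom coordinates.

The eight roots $\delta$ with $(\delta,\eta)=-1$ are the vertices of a cube, and antipodal vertices have sum $-\eta$. So the row is linearly independent or is a face of the cube. Its slice is $T$-stable and lies in no coordinate hyperplane. It is therefore an affine space or the cone over $\PP^1\times\PP^1$.
\end{proof}

\begin{proposition}
\textup{(WY)} holds in types $B_3$ and $C_3$.
\end{proposition}
\begin{proof}
We show that if $\Pic N^\circ\ne0$, then $N$ is Gorenstein or $N^\circ$ is smooth. For a Veronese cone this is clear. Otherwise Theorem~\ref{thm:cones} leaves eight quadrilaterals, up to signed permutation. The table gives the relation among the four atoms, and its primitive coefficients for the roots of each type.
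\begin{center}
\begin{tabular}{llcc}
\toprule
Family & Relation & $B_3$ & $C_3$\\
\midrule
(T2) & $2e_1+(e_2+e_3)=(e_1+e_2)+(e_1+e_3)$ & $21\,|\,11$ & $11\,|\,11$\\
(S4) & $2e_2+(e_1-e_2)=(e_2+e_3)+(e_1-e_3)$ & $21\,|\,11$ & $11\,|\,11$\\
(S4) & $(e_1-e_2)+e_2=(e_1-e_3)+e_3$ & $11\,|\,11$ & $21\,|\,21$\\
(S1) & $(e_1+e_3)+e_2=(e_2+e_3)+e_1$ & $11\,|\,11$ & $21\,|\,21$\\
(S2) & $(e_1+e_3)+(e_2-e_3)=e_1+e_2$ & $11\,|\,11$ & $22\,|\,11$\\
(S2) & $2e_1+(e_2+e_3)=2(e_1+e_3)+(e_2-e_3)$ & $21\,|\,21$ & $11\,|\,21$\\
(S2) & $(e_1+e_2)+(e_1-e_2)=(e_1+e_3)+(e_1-e_3)$ & $11\,|\,11$ & $11\,|\,11$\\
(S1) & $(e_1+e_3)+(e_2-e_3)=(e_1-e_3)+(e_2+e_3)$ & $11\,|\,11$ & $11\,|\,11$\\
\bottomrule
\end{tabular}
\end{center}
In the last line, Proposition~\ref{prop:split} makes $N^\circ$ a bundle over $\PP^1$. The slice of a row is $\A^3$ or a normal surface, so $N^\circ$ is smooth. In the other lines, at most one edge contains a further root, so $N$ is toric by Lemma~\ref{lem:square}.

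If the atoms generate $M$, then $N$ is the normalization of the binomial hypersurface with the listed exponents. When one side is $11$, this hypersurface is already normal, so $N$ is Gorenstein. For $21\,|\,21$, the normalization of $xy^2=zv^2$ is obtained by adjoining $s=xy/v$. It is given by the $2\times2$ minors of $\bigl(\begin{smallmatrix}x&s&v\\s&z&y\end{smallmatrix}\bigr)$. This is the cone over the smooth cubic scroll.

Among these seven lines, the atoms fail to generate the root lattice only in the seventh, in type $B_3$, where the index is two. If $M=\Z^3$ there, then $N$ is the complete intersection $s^2=xy=zv$.
\end{proof}

\section{Counterexamples in types B, C and F}\label{sec:counter}

\subsection{Sweeping a slice}
A linear form $g$ that vanishes on no root determines $u$ by $A=\{\alpha\in\Phi^+:g(\alpha)>0\}$. We construct slices in two ways.

First, let $\Phi'$ be the root system of a standard Levi subgroup, and let $v$ be the longest element of $W(\Phi')u$. Then $N_{u,v}=\prod_{\alpha\in A\cap\Phi'}U_{-\alpha}\cdot uB$. Indeed, the right side is a closed subvariety of the left of the same dimension.

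Second, let $\beta$ be simple, and suppose $N_{u,v}$ is not stable under $U_{-\beta}$. Then $s_\beta v>v$, and
\begin{equation}\label{eq:sweep}
N_{u,s_\beta v}=\overline{U_{-\beta}N_{u,v}}.
\end{equation}
This holds because $U_{-\beta}$ preserves both $C^u$ and $X_{\max(v,s_\beta v)}$, and the dimensions agree.

\subsection{The double cover}
\begin{proposition}\label{prop:cover}
Let $m\ge2$. In types $B_{m+1}$ and $C_{m+1}$, and in $F_4$ when $m=3$, there is a slice with coordinate ring
\[
R=\C[y_1,\dots,y_m,\ ty_1^2,\ ty_2,\dots,ty_m].
\]
Its puncture is singular and Gorenstein, and has nonzero Picard group. The slice itself is Gorenstein only for $m=2$.
\end{proposition}
\begin{proof}
Choose a simple root $\beta$ and positive roots $\gamma_1,\dots,\gamma_m$ as follows. For $F_4$ we use Bourbaki's numbering.
\begin{center}
\begin{tabular}{llll}
\toprule
Type & $\beta$ & $\gamma_1$ & $\gamma_i$ for $2\le i\le m$\\
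\midrule
$B_{m+1}$ & $e_m-e_{m+1}$ & $e_{m+1}$ & $e_{i-1}-e_m$\\
$C_{m+1}$ & $2e_{m+1}$ & $e_1-e_{m+1}$ & $e_i-e_{m+1}$\\
$F_4$ & $\alpha_2$ & $\alpha_3+\alpha_4$ & $\alpha_3,\ \alpha_1$\\
\bottomrule
\end{tabular}
\end{center}
They form a basis of the root lattice. The vectors $\beta+2\gamma_1$ and $\beta+\gamma_i$ are roots. Take small generic $0<\epsilon_1<\dots<\epsilon_m$ and set
\[
g(\beta)=-2,\qquad g(\gamma_1)=1+\epsilon_1,\qquad g(\gamma_i)=2+\epsilon_i\quad(i\ge2).
\]
For the Levi subgroup that omits $\beta$, we have $A\cap\Phi'=\{\gamma_1,\dots,\gamma_m\}$. Sweep its slice by $U_{-\beta}$. The coordinate ring of the resulting closure is a subring of $\C[t,y_1,\dots,y_m]$, where $t$ has weight $\beta$ and $y_i$ has weight $\gamma_i$.

This subring is generated by monomials whose weights $n_0\beta+\sum n_i\gamma_i$ lie in $A$. Positivity of $g$ gives $2n_0\le n_1+2\sum_{i\ge2}n_i$, so these monomials lie in $R$. Conversely, $U_{-\beta}$ fixes $uB$. The commutator formula for $U_{-\beta}$ and $U_{-\gamma_i}$ then shows that the coordinates of weights $\beta+2\gamma_1$ and $\beta+\gamma_i$, for $i\ge2$, are nonzero. So the subring is $R$, and it is the ring of a slice by \eqref{eq:sweep}.

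The elements $y_1^2,y_2,\dots,y_m$ and their products with $t$ generate the ring $R_0$ of $2\times m$ matrices of rank at most one. We have $R=R_0\oplus y_1R_0$. So $R$ is faithfully flat over $R_0$ with Gorenstein fibres, and only the vertex lies over the vertex. The cone $\Spec R_0$ has an isolated singularity, has nonzero class group, and is Gorenstein only for $m=2$ \cite[Chapter~8]{BV88}. This gives the assertions about Gorensteinness and the Picard group. Finally, where $ty_2\ne0$, the slice is given by the equation $y_1^2\,(ty_2)=y_2\,(ty_1^2)$, which defines a family of $A_1$ singularities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Section~\ref{sec:low} proves the positive assertions. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:reduce}, (DD) fails in $B_3$ and $C_3$, and (WY) fails in $B_4$, $C_4$ and $F_4$. Both fail in $D_5$ by \cite[Theorem~1.5]{Dou26}.

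A Schubert variety of a standard Levi subgroup is also a Schubert variety of $G$. Every connected finite Dynkin diagram missing from the list in (a) contains $B_3$, $C_3$ or $D_5$. Every one missing from the list in (b) contains $B_4$, $C_4$, $F_4$ or $D_5$.
\end{proof}

\subsection{The three kinds of slice}
The slices of Proposition~\ref{prop:cover} are weighted Segre cones. Veronese cones occur in type~C as symmetric matrices of rank at most one. The third kind occurs as well.

\begin{example}
In type $C_4$, take $g=(-1,2,3,-4)$. Then $A$ consists of the roots $e_s+e_t$ with $s,t\in\{1,2,3,\bar4\}$, other than $2e_1$ and $2e_{\bar4}$. Identify $C^u$ with the quadratic forms in $z_1,z_2,z_3,z_{\bar4}$ that have no term in $z_{\bar4}^2$, taken modulo $z_1^2$. The Levi subgroup on the indices $3,4$ gives the slice $\{z_3(xz_{\bar4}+yz_3)\}$. Sweep it by $e_2-e_3$ and then by $e_1-e_2$. The result is the closure of the set of forms $v(xz_{\bar4}+yv)$, with $v$ linear in $z_1,z_2,z_3$. This is a toric fourfold on which every coordinate is nonzero. It is the even partially symmetric cone with $I=\{\bar4\}$, $J=\{1\}$ and $K=\{2,3\}$.
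\end{example}

\end{document}
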